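\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\cK}{\mathcal K_\nu}
\newcommand{\cG}{\mathcal G_\nu}
\newcommand{\cR}{\mathcal R}
\newcommand{\fM}{\mathfrak M}
\newcommand{\T}{^{\top}}
\newcommand{\lp}{\lessapprox}
\newcommand{\nn}{\mathsf n}

\begin{document}
\title{Minimax rates for blind spherical deconvolution\\ over Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A function on the sphere is observed through a convolution, in white noise of level $\ep$, and the convolution operator is known only up to a white noise of level $\de$. For ordinary smooth operators we determine the minimax rate, up to subpolynomial factors, for every $L^p$ loss, every Besov ball $B^s_{\pi,r}$ with $s>2/\pi$, and all relative sizes of the two noises. Its exponent in $\de$ is always strictly larger than the one obtained by Vareschi \cite{V}. When $\pi<2$, reaching it may require frequencies at which the observed operator cannot be stably inverted, and the rate contains a term in the product $\ep\de$. On the wider operator class of \cite{V} we also improve the exponent for all parameters. There we find the minimax rate up to logarithms when $\pi=1$, $\pi\geq2$ or $p\leq\pi$, and we show that this class can be strictly harder than the ordinary smooth one.
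\end{abstract}

\section{Introduction}
\subsection{Statistical framework}

We wish to estimate a real function $f$ on the sphere $\Sph$ from the observations
\begin{equation}\label{model0}
g_\ep=Kf+\ep\dot W,\qquad K_\de=K+\de\dot B .
\end{equation}
Here $K$ is an unknown convolution operator, $\dot W$ and $\dot B$ are independent Gaussian white noises, and $\ep,\de\geq0$ are known. The model describes directional data, such as the arrival directions of cosmic rays, recorded by an instrument whose response has been calibrated with finite precision. Since $f$ may have sharp peaks, we measure its regularity in a Besov space $B^s_{\pi,r}$ and the error in $L^p$, $1\leq p\leq\infty$. The blurring effect of $K$ is described by a degree of ill-posedness $\nu\geq0$.

\subsection*{Case of a known operator}

For $\de=0$, estimators based on spherical harmonics were introduced by Healy, Hendriks and Kim \cite{HHK}, and Kim and Koo \cite{KK} proved their optimality in $L^2$. Kerkyacharian, Pham Ngoc and Picard \cite{KPP} treated all $L^p$ losses on Besov balls by thresholding in the needlet frame of \cite{NPW1,NPW2}. Up to logarithms their rate is $\ep^\mu$, where
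\begin{equation}\label{mu}
\mu=\frac{s}{s+\nu+1}\wedge\frac{s'}{s-2/\pi+\nu+1},\qquad s'=s-\frac2\pi+\frac2p .
\end{equation}

\subsection*{Case of an unknown operator}

Inverse problems with a noisy operator were studied by Efromovich and Koltchinskii \cite{EK} and by Hoffmann and Reiss \cite{HR}. Related work includes \cite{JS} for diagonal operators, \cite{Tr} for Bayesian methods and \cite{Be} for periodic deconvolution. Two results on the sphere are closest to ours.

Delattre, Hoffmann, Picard and Vareschi \cite{DHPV} solved the Hilbertian case $p=\pi=r=2$ for ordinary smooth operators. Up to logarithms, the minimax rate is then $\ep^\mu\vee\de^{1\wedge s/(\nu+1/2)}$. For general $p$ and $\pi$, and on a wider class of operators, Vareschi \cite{V} obtained the upper bound $\ep^\mu\vee\de^{\gamma_V}$, again up to logarithms, with
\begin{equation}\label{gV}
\gamma_V=\frac{s}{s+\nu+1/2}\wedge\frac{s'}{s-2/\pi+\nu+1/2}.
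\end{equation}
He left open whether this exponent is optimal.

We show that it never is (Theorem \ref{th1}). We then find the minimax exponents over ordinary smooth operators for all $s>2/\pi$ and all $\pi,r,p,\nu$ (Theorem \ref{th2}). Unlike the two rates just quoted, the answer is not always the maximum of a power of $\ep$ and a power of $\de$. Theorem \ref{th3} treats the wider class of \cite{V}. Its bounds match except in part of the range $1<\pi<2$, $p>\pi$, where the exact exponent remains open.

\subsection{Harmonic analysis and the blockwise model}

We equip $\Sph$ with the uniform probability measure. Let $\mathbb H_l$ be the space of real spherical harmonics of degree $l$, of dimension $2l+1$. Let $P_l$ be the orthogonal projector onto $\mathbb H_l$, with kernel $P_l(x,x')$, and write $f^l=P_lf$. A convolution operator maps each $\mathbb H_l$ into itself \cite{HHK}, and we denote its blocks by $K^l$. As in \cite{DHPV,V}, the precise meaning of \eqref{model0} is
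\begin{equation}\label{model}
g^l_\ep=K^lf^l+\ep W^l,\qquad K^l_\de=K^l+\de B^l,\qquad l\geq0,
\end{equation}
where all entries of the vectors $W^l$ and the matrices $B^l$ are independent standard Gaussian variables. By an operator we mean a bounded block diagonal operator with $K^0=1$. No positivity constraint is placed on $f$ or on the kernel.

We write $\|f\|_p$ for norms of functions, $|x|_p$ for norms of vectors and $\|A\|$ for the Euclidean operator norm.

\section{Needlets}
\subsection{Construction}

The facts in this section come from \cite{NPW1,NPW2}. Let $b$ be a smooth function with values in $[0,1]$, supported in $[1/2,2]$, such that $\sum_{j\geq0}b^2(x/2^j)=1$ for $x\geq1$. At level $j\geq0$ we always write
\[
N=2^j,\qquad I_j=\{l:\ N/2<l<2N\},\qquad V_j=\bigoplus_{l\in I_j}\mathbb H_l .
\]
There is a cubature formula, exact up to degree $4N$, with $n\asymp N^2$ nodes $\eta$ and weights $\lambda_\eta\asymp N^{-2}$. Put $M_j=\sum_lb(l/N)P_l$. The needlets are the functions $\psi_{j,\eta}=\sqrt{\lambda_\eta}M_j(\cdot,\eta)$. With $\beta_{j,\eta}=\langle f,\psi_{j,\eta}\rangle$ we have $f=f^0+\sum_{j,\eta}\beta_{j,\eta}\psi_{j,\eta}$. For $1\leq p\leq\infty$, $x\in\Sph$ and $c\in\mathbb R^n$,
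\begin{equation}\label{needlet}
\|M_j(\cdot,x)\|_p\lesssim N^{2-2/p},\quad
\Big\|\sum_\eta c_\eta\psi_{j,\eta}\Big\|_p\lesssim N^{1-2/p}|c|_p,\quad
N^{1-2/p}|\beta_j|_p\lesssim\|f\|_p .
\end{equation}

By the cubature formula, $F\mapsto(\sqrt{\lambda_\eta}F(\eta))_\eta$ is an isometry of $V_j$ into $\mathbb R^n$. We use it to regard $V_j$ as a subspace of $\mathbb R^n$. Then $\beta_j=\sum_lb(l/N)f^l$, and the coordinate vectors $e_\eta$ satisfy
\begin{equation}\label{incoh}
|P_le_\eta|_2^2=\lambda_\eta(2l+1)\lesssim N^{-1},\qquad l\in I_j .
\end{equation}
A \emph{block matrix} is an $n\times n$ matrix $A$ with $A=\sum_{l\in I_j}P_lAP_l$. Inverses of block matrices are taken on $V_j$, and $I$ denotes the projector onto $V_j$.

\subsection{Besov spaces}

For $1\leq\pi,r\leq\infty$ and $s>2/\pi$, the ball $B^s_{\pi,r}(M)$ is defined by
\[
|f^0|+\big\|\big(2^{j(s+1-2/\pi)}|\beta_j|_\pi\big)_{j\geq0}\big\|_{\ell^r}\leq M .
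\]
Put $d=(2/\pi-1)_+$. On this ball,
\begin{equation}\label{ball}
|\beta_j|_\pi\leq R:=MN^{-(s+1-2/\pi)},\qquad |\beta_j|_2\lesssim N^{d-s}.
\end{equation}
By \eqref{needlet}, a function $F\in V_j$ has Besov norm $\lesssim N^s\|F\|_\pi$.

\section{Estimation procedure}

\begin{assumption}[Degree of ill-posedness]
Let $\nu\geq0$ and $0<Q_1<Q_2$. The operator $K$ belongs to the class $\cK$ defined by
\[
Q_1l^\nu\leq\|(K^l)^{-1}\|\leq Q_2l^\nu,\qquad l\geq1 .
\]
It is called ordinary smooth, and we write $K\in\cG$, if all the singular values of $(K^l)^{-1}$ lie in $[Q_1l^\nu,Q_2l^\nu]$ for all $l\geq1$.
\end{assumption}

The class $\cK$ is that of \cite{V}, and $\cG\subset\cK$ is that of \cite{DHPV}. Throughout, $\zeta=\ep\vee\de$ is positive and small enough, and
\[
L=\log(1/\zeta),\qquad L_j=\kappa(j+L),
\]
where $\kappa$ is a tuning constant. We fix a moment $q\geq1$. The constants $c$, $C$, those implied by $\lesssim$, and the required smallness of $\zeta$ may depend on all fixed parameters, but not on $\ep,\de,j,f,K$.

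Each level is treated separately, and we drop the index $j$ where possible. Let $y=\sum_lb(l/N)g^l_\ep$, and let $Y,K,B$ be the block matrices with blocks $K^l_\de,K^l,B^l$, $l\in I_j$. Then
\[
y=K\beta+\ep W,\qquad Y=K+\de B,
\]
where $W$ is centred Gaussian with a known covariance bounded by $I$. All our estimators have the form
\[
\tilde f=g_\ep^0+\sum_{0\leq j\leq L^2}\sum_\eta\tilde\beta_{j,\eta}\psi_{j,\eta},
\]
where the coefficients defined below are finally clipped to $[-1/\zeta,1/\zeta]$. We denote by $\mathrm{soft}_S$ the coordinatewise map $x\mapsto\mathrm{sign}(x)(|x|-S)_+$.

\subsection{Main procedure}

The operator noise enters the equation $y=Y\beta+\ep W-\de B\beta$ only through $B\beta$. Its effect is therefore proportional to $|\beta|_2$, which decreases with the level. This fact is familiar in errors-in-variables regression \cite{BRT}, and the threshold of \cite{V} does not exploit it.

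Call the level \emph{invertible} if $4\de\sqrt{NL_j}\,\|Y^{-1}\|\leq1$. At such a level put
\begin{equation}\label{proc1}
\hat\beta=Y^{-1}y,\qquad S=\tau\|Y^{-1}\|\sqrt{L_j}\,\big(\ep+\de N^{-1/2}|\hat\beta|_2\big),\qquad \tilde\beta=\mathrm{soft}_S(\hat\beta),
\end{equation}
where $\tau$ is a second tuning constant. The estimator $\tilde f_1$ uses \eqref{proc1} at invertible levels and $\tilde\beta=0$ at the others. For $0\leq\alpha\leq1/2$ define, with $s'/0=\infty$,
\[
\gamma(\alpha)=\min\Big\{1,\ \frac{s}{\nu+1/2+d},\ \frac{s'}{\nu+\alpha}\Big\}.
\]

\begin{theorem}\label{th1}
Let $1\leq p,\pi,r\leq\infty$, $s>2/\pi$ and $M>0$. If $\kappa$ and $\tau$ are large enough, depending only on $q$ and on the frame, then
\[
\sup_{f\in B^s_{\pi,r}(M),\,K\in\cK}\big(\E\|\tilde f_1-f\|_p^q\big)^{1/q}\lesssim L^{\iota}(\ep\sqrt L)^\mu+L^C\de^{\gamma(1/2)} .
\]
Here $\iota=(1-\frac{\pi}{pr})_+$ if $p<\infty$ and $s=(\nu+1)(\frac p\pi-1)$, and $\iota=0$ otherwise.
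\end{theorem}

Since $s>2/\pi\geq d$, comparison with \eqref{gV} gives $\gamma(1/2)>\gamma_V$ for all values of the parameters. The term in $\ep$ is no larger than in \cite{V}, logarithms included. So Theorem \ref{th1} improves both main theorems of that paper, and $\tilde f_1$ is still adaptive in the function, the operator and the loss.

\subsection{Beyond the invertible levels}

The invertible levels end near $N_c=\de^{-1/(\nu+1/2)}$. When $\pi<2$, a few large coefficients can still be recovered beyond that point. We define two estimators $\tilde f_2$ and $\tilde f_3$, which use \eqref{proc1} at invertible levels and the rules below at the others. They rely on three devices.

First, $Y$ can be split into $m$ independent copies with noise level $\de\sqrt m$, as in \cite{Nem}. One takes $Y+\de\sqrt m(Z_i-\bar Z)$, where the $Z_i$ are simulated independent copies of $B$ and $\bar Z$ is their mean. The resulting randomization can be removed at the end by taking a conditional expectation.

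Second, if $Z=x+\xi$ and the noise $\xi$ has a known law, we estimate $|x|_2$ by $\nn(Z)=(|Z|_2^2-\E|\xi|_2^2)_+^{1/2}$. For matrices this refers to the Hilbert--Schmidt norm.

Third, we measure matrices on sparse vectors. Let $\mathcal T_k$ be the set of $x\in\mathbb R^n$ with $|x|_2\leq1$ and at most $k$ nonzero entries, and put
\[
\|D\|_\star=\max_{1\leq k\leq n}\ k^{-1/2}\sup_{v,h\in\mathcal T_k}|v\T Dh| .
\]
In the minimizations below, ties are broken in any measurable way.

\subsubsection*{Ordinary smooth operators: the estimator $\tilde f_2$}

Let $T=\lceil L_j^3\rceil$. Split $Y$ into $Y_i=K+\de'B_i$, $0\leq i\leq2T+1$, where $\de'=\de\sqrt{2T+2}$. Put
\[
\hat a=\nn(Y_0)/N,\qquad \sigma=\de'/\hat a,\qquad t=L_j^2(\sigma^2+N^{-1}).
\]
If $tL_j>1$, set $\tilde\beta=0$. Otherwise let $\hat\Sigma_i=Y_{2i-1}\T Y_{2i}/(L_j\hat a^2)$ and $U_0=I$. For $1\leq i\leq T$, let $U_i$ be a block matrix of least operator norm subject to
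\begin{equation}\label{iter}
\|U_i-U_{i-1}(I-\hat\Sigma_i)\|_\star\leq t .
\end{equation}
The sum $H=\sum_{i=0}^{T-1}U_i$ is a Neumann series in which each term is denoised before the next is computed. Finally put
\[
\hat\beta=\frac{HY_{2T+1}\T y}{L_j\hat a^2},\qquad S=\frac{L_j^5}{\hat a}\big(t\,\nn(y)+\ep\sqrt{Nt}\big),\qquad\tilde\beta=\mathrm{soft}_S(\hat\beta).
\]
This estimator does not depend on $s,\pi,r,M,p,\nu,Q_1$ or $Q_2$.

\subsubsection*{General operators: the estimator $\tilde f_3$}

Here $\pi<2$, and $s,\pi,M,\nu,Q_2$ are known. Let $Q=Q_2(2N)^\nu$. Split $QY$ into $Y_i=QK+\sigma B_i$, $i=0,1,2$, where now $\sigma=\sqrt3Q\de$. Put
\[
\Lambda=1+\sigma\sqrt{NL_j},\qquad \omega=\Lambda N^{\pi/2-1}.
\]
If $\omega>1$, set $\tilde\beta=0$. Otherwise we damp the large singular values by $G=\Lambda(Y_0Y_0\T+\Lambda^2I)^{-1/2}$. Let $\hat\Sigma$ be equal to $Y_1\T G^2Y_2$ on $V_j$ and to the identity on $V_j^\perp$. Define two subsets of $\mathbb R^n$,
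\[
\mathcal X=\{|x|_2\leq1,\ |x|_1\leq N^{\pi-1}\},\qquad \mathcal U=\{|u|_2\leq2,\ |u|_1\leq2N^{\pi-1}/\omega\}.
\]
Let $\mathcal V_k$ be the set of vectors with exactly $k$ nonzero entries, all equal to $\pm k^{-1/2}$. For $v\in\mathcal V_k$, let $u_v$ minimize over $\mathcal U$ the criterion
\begin{equation}\label{crit}
\omega^{-1}\sup_{x\in\mathcal X}|x\T(\hat\Sigma u-v)|+|u\T\hat\Sigma u| .
\end{equation}
This step is in the spirit of the debiasing program of \cite{JM}. Then $\tilde\beta$ minimizes over $\{|x|_\pi\leq R\}$ the criterion
\begin{equation}\label{fit}
\max_{1\leq k\leq n}\ \max_{v\in\mathcal V_k}\ \frac{|Q\,u_v\T Y_1\T G^2y-v\T x|}{\omega R+Q\ep\Lambda\sqrt k}.
\end{equation}

\subsection{Minimax rates}

For a class $\mathcal C$ of operators, let
\[
\fM(\mathcal C)=\inf_{\hat f}\ \sup_{f\in B^s_{\pi,r}(M),\,K\in\mathcal C}\big(\E\|\hat f-f\|_p^q\big)^{1/q}.
\]
Define
\[
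\chi=\frac{s'}{s-2/\pi+2\nu+3/2},\qquad \cR(\gamma)=\ep^\mu\vee\de^\gamma\vee(\ep\de)^\chi,
\]
\[
\gamma_*=\min\Big\{1,\ \frac{s}{\nu+1/2+d},\ \frac{s'+d}{\nu+1/2},\ \frac{s'}{\nu}\Big\}.
\]

\begin{theorem}\label{th2}
Under the hypotheses of Theorem \ref{th1},
\[
e^{-C\sqrt L}\,\cR(\gamma_*)\ \leq\ \fM(\cG)\ \leq\ L^C\,\cR(\gamma_*).
\]
The upper bound is attained by $\tilde f_1$ if $\pi\geq2$ and by $\tilde f_2$ if $\pi\leq2$. Moreover $\fM(\cG)\geq L^{-C}\cR(\gamma(0))$, so the rate is exact up to logarithms whenever $\gamma_*=\gamma(0)$.
\end{theorem}

\begin{theorem}\label{th3}
Let $\alpha_-=(1/2-d)_+$ and $\alpha_+=((\pi\wedge2)-1)/2$. Under the same hypotheses,
\[
L^{-C}\,\cR(\gamma(\alpha_-))\ \leq\ \fM(\cK)\ \leq\ L^C\,\cR(\gamma(\alpha_+)).
\]
The upper bound is attained by $\tilde f_1$ if $\pi\geq2$ and by $\tilde f_3$ if $\pi<2$. The two exponents coincide if $\pi=1$, if $\pi\geq2$, or if $\gamma(\alpha_+)=1\wedge\frac{s}{\nu+1/2+d}$. The last case includes all $p\leq\pi$.
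\end{theorem}

Let us comment on these rates. The term $(\ep\de)^\chi$ is a weighted geometric mean of $\ep^{s'/(s-2/\pi+\nu+1)}$ and $N_c^{-s'}$. Hence
\begin{equation}\label{geom}
(\ep\de)^\chi\leq\ep^\mu\vee N_c^{-s'},
\end{equation}
and this term plays no role if $\pi\geq2$ or $p\leq\pi$. For $\pi\geq2$ the rate on both classes is simply
\[
\ep^\mu\vee\de^{1\wedge\frac{s\wedge s'}{\nu+1/2}},
\]
which contains the rate of \cite{DHPV}.

For $\pi<2$ the mixed term can dominate. Take $s=3$, $\pi=1$, $p=\infty$ and $\nu=2$. Then $\gamma_V=2/7$ and $\gamma(1/2)=2/5$, while the minimax rate on both classes is
\[
\ep^{1/4}\vee\de^{1/2}\vee(\ep\de)^{2/13}.
\]
When $\ep=\de^2$, each noise alone would allow the rate $\de^{1/2}$, but together they allow only $\de^{6/13}$.

The two classes can have different rates. Take $s=9/4$, $\pi=8/5$, $p=\infty$, $\nu=2$ and $\ep=0$. The exponent of $\de$ is $1/2$ on $\cG$, and it lies between $10/23$ and $4/9$ on $\cK$. So the upper bound on $\|K^l\|$ cannot be dropped from Theorem \ref{th2}.

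We do not know the exact exponent on $\cK$ when $\gamma(\alpha_+)<\gamma(\alpha_-)$. The gap $\alpha_+-\alpha_-$ is at most $1/6$. We also note that $\tilde f_2$ and $\tilde f_3$ involve searches over sparse vectors, and we make no claim about their computational cost.

\section{Proof of Theorems \ref{th1}, \ref{th2} and \ref{th3}}

We write $A\lp A'$ if $A\leq L_j^CA'$. An event at level $j$ holds \emph{with high probability} if its complement has probability at most $e^{-c_0L_j}$, where $c_0>0$ depends only on the frame. Since $\kappa$ is large, this property survives intersections of polynomially many events in $N$ and $L_j$.

\subsection*{Preliminary lemmas}

\begin{lemma}\label{gauss}
Let $A,A'$ be fixed block matrices and $x$ a fixed vector. Let $\xi$ be a centred Gaussian vector of dimension $m$ whose covariance has norm at most $a^2$. With high probability:
\begin{enumerate}
\item[(i)] $\|B\|\leq\sqrt{NL_j}$ and $|W|_2\leq N\sqrt{L_j}$;
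\item[(ii)] $|AW|_\infty\leq\sqrt{L_j}\|A\|$ and $|ABx|_\infty\lesssim\sqrt{L_j/N}\,\|A\|\,|x|_2$;
\item[(iii)] $\big|\nn(x+\xi)-|x|_2\big|\lesssim am^{1/4}\sqrt{L_j}$;
\item[(iv)] $\|ABA'\|_\star\lesssim L_j^2N^{-1/2}\|A\|\,\|A'\|$.
\end{enumerate}
The same holds with $B\T$ in place of $B$.
\end{lemma}

\begin{proof}
Part (i) and the first bound in (ii) are standard Gaussian tail bounds. For the rest we may assume $\|A\|=\|A'\|=1$. Put $|x|_\circ=\max_l|P_lx|_2$. The blocks of $B$ are independent, so
\begin{equation}\label{var}
\mathrm{Var}(v\T ABA'h)\leq\sum_l|P_lv|_2^2|P_lh|_2^2\leq\big(|v|_\circ|h|_2\wedge|v|_2|h|_\circ\big)^2 .
\end{equation}
With \eqref{incoh} this gives (ii). Gaussian and chi-square tail bounds give
\[
\big|\nn(x+\xi)^2-|x|_2^2\big|\lesssim a\sqrt{L_j}\,|x|_2+a^2\sqrt m\,L_j ,
\]
which implies (iii).

For (iv) we combine Maurey's empirical method with Dudley's bound, following \cite{RV}. By \eqref{var}, the canonical metric of the process $v\T ABA'h$ on $\mathcal T_k\times\mathcal T_k$ is at most $|v-v'|_\circ+|h-h'|_\circ$. By \eqref{incoh}, its standard deviation is $\lesssim\sqrt{k/N}$.

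Any $x\in\mathcal T_k$ has $|x|_1\leq\sqrt k$, so it is the mean of a random vector with values in $\{0,\pm\sqrt k\,e_\eta\}$. Let $\bar x$ be the average of $i$ independent copies of this vector. By \eqref{incoh}, $|P_l(\bar x-x)|_2$ has mean $\lesssim\sqrt{k/(Ni)}$. By the bounded differences inequality, its fluctuations are subgaussian on the same scale. There are at most $2N$ blocks, so $\E|\bar x-x|_\circ\lesssim\sqrt{kL_j/(Ni)}$.

The vector $\bar x$ takes at most $(2n+1)^i$ values. Hence the metric entropy of $(\mathcal T_k,|\cdot|_\circ)$ at scale $u$ is $\lesssim kL_j^2/(Nu^2)$. For $u\leq1$ it is also at most $k\log(3n/u)$, by a volume argument. Use the second bound for $u\leq1/N$ and the first for $u>1/N$. Dudley's integral is then $\lesssim L_j^2\sqrt{k/N}$. Gaussian concentration and a union bound over $k$ finish the proof.
\end{proof}

\begin{lemma}\label{star}
Let $D$ be an $n\times n$ matrix and $v,h\in\mathbb R^n$.
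\begin{enumerate}
\item[(i)] $|v\T Dh|\lp\|D\|_\star\big(|v|_1|h|_2+|v|_2|h|_1\big)$.
\item[(ii)] If $1\leq\pi\leq2$, then $Dh=u+w$, where
\[
|u|_\infty\lesssim L_j\|D\|_\star|h|_2,\qquad |w|_2\lp\big(\|D\|\,|h|_2\big)\wedge\big(\|D\|_\star^d\,\|D\|^{1-d}|h|_\pi\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Order the entries of $h$ by decreasing modulus, and let $h_i$ retain those of ranks $2^i,\dots,2^{i+1}-1$. There are $O(L_j)$ pieces, and $|h_i|_2\leq|h|_2\wedge2^{-id/2}|h|_\pi$. Split $v$ in the same way. We have $|v_{i'}\T Dh_i|\leq2^{(i\vee i')/2}\|D\|_\star|v_{i'}|_2|h_i|_2$. Applying the bound with $\pi=d=1$ to the piece of larger index gives (i).

For (ii), let $w_i$ retain the $2^i$ largest entries of $Dh_i$. Then
\[
|w_i|_2\leq\big(2^{i/2}\|D\|_\star\wedge\|D\|\big)|h_i|_2,\qquad |Dh_i-w_i|_\infty\leq2^{-i/2}|w_i|_2\leq\|D\|_\star|h|_2 .
\]
The minimum in the first bound is at most $2^{id/2}\|D\|_\star^d\|D\|^{1-d}$. Take $w=\sum_iw_i$.
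\end{proof}

\subsection{The error at one level}

For $p\leq\pi$ the exponents $\mu$, $\gamma(\alpha)$ and $\gamma_*$ do not depend on $p$, and the mixed term is negligible by \eqref{geom}. Since $\|\cdot\|_p\leq\|\cdot\|_\pi$ in that case, we may assume $p\geq\pi$ in the upper bounds. Put $\theta=1-\pi/p$, with $\theta=0$ if $p=\pi$, so that $s'=s-2\theta/\pi$. Let
\[
\Delta_j=N^{1-2/p}|\tilde\beta-\beta|_p,\qquad \Phi(x,\theta)=N^{-s'}(1\wedge x)^\theta ,
\]
and note that $N^{1-2/p}R=MN^{-s'}$. Clipping can only reduce the error. We shall use the elementary facts
\begin{equation}\label{soft}
|u|_\infty\leq S\ \Longrightarrow\ |\mathrm{soft}_S(\beta+u)_\eta-\beta_\eta|\leq|\beta_\eta|\wedge2S,
\qquad
\big|(|\beta_\eta|\wedge S)_\eta\big|_p\leq|\beta|_\pi^{1-\theta}S^\theta .
\end{equation}

\begin{proposition}\label{pA}
Let $K\in\cK$. The following holds with high probability. If the level is not invertible, then $N_c\lp N$. If it is invertible, then $N\lesssim N_c$ and $|\tilde\beta_\eta-\beta_\eta|\lesssim|\beta_\eta|\wedge(S_\ep+S_\de)$ for all $\eta$, where
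\[
S_\ep=\sqrt{L_j}\,\ep N^\nu,\qquad S_\de=\sqrt{L_j}\,\de N^{\nu-1/2+d-s}.
\]
\end{proposition}

\begin{proof}
Put $\Gamma=\|K^{-1}\|\asymp N^\nu$, and work on the event of Lemma \ref{gauss}(i). The least singular values of $K$ and $Y$ differ by at most $\de\sqrt{NL_j}$. So a non-invertible level has $5\Gamma\de\sqrt{NL_j}>1$. An invertible level has $\|Y^{-1}\|/\Gamma\in[3/4,5/4]$ and
\[
\Gamma\de\sqrt{NL_j}\leq1/3 .
\]
This proves the claims on $N$, and we may now assume this last deterministic inequality.

We have $\hat\beta-\beta=\ep Y^{-1}W-\de Y^{-1}B\beta$. The first term is controlled by Lemma \ref{gauss}(ii), conditionally on $Y$. In the second term $Y$ and $B$ are dependent. Write $P_l\beta=\rho_lu_l$, where $\rho_l\geq0$ and $u_l\in\mathbb H_l$ is a unit vector, and put
\[
z_l=B^lu_l,\qquad A_l=K^l+\de B^l(P_l-u_lu_l\T).
\]
The $z_l$ are independent standard Gaussian vectors, independent of the $A_l$. On our event $\|A_l^{-1}\|\leq3\Gamma/2$. The Sherman--Morrison formula gives
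\[
e_\eta\T Y^{-1}B\beta=\sum_l\frac{\rho_lX_l}{1+X'_l},\qquad X_l=e_\eta\T A_l^{-1}z_l,\quad X'_l=\de\,u_l\T A_l^{-1}z_l ,
\]
and $|X_l'|\leq1/2$ on our event. Condition on matrices $A_l$ with $\|A_l^{-1}\|\leq3\Gamma/2$. By \eqref{incoh}, with high probability, for all $\eta$ and $l$,
\[
\Big|\sum_l\rho_lX_l\Big|\lesssim\Gamma|\beta|_2\sqrt{L_j/N},\qquad |X_l|\lesssim\Gamma\sqrt{L_j/N},\qquad |X'_l|\lesssim\Gamma\de\sqrt{L_j}\leq N^{-1/2}.
\]
Since $\sum_l\rho_l\lesssim\sqrt N|\beta|_2$, the remainder $\sum_l\rho_l|X_lX'_l|$ obeys the first of these bounds too. Hence
\[
|\hat\beta-\beta|_\infty\lesssim\Gamma\sqrt{L_j}\,\big(\ep+\de N^{-1/2}|\beta|_2\big),
\]
with a constant that depends only on the frame.

Invertibility and Lemma \ref{gauss}(i) also give $\de N^{-1/2}|\hat\beta-\beta|_2\leq\frac14(\ep+\de N^{-1/2}|\beta|_2)$. So $S$ is within an absolute factor of $\tau\Gamma\sqrt{L_j}(\ep+\de N^{-1/2}|\beta|_2)$. For large $\tau$ we conclude by \eqref{soft} and \eqref{ball}.
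\end{proof}

The next two propositions analyse the rules for non-invertible levels as if they were always applied. No conditioning on non-invertibility is involved.

\begin{proposition}\label{pB}
Let $K\in\cG$, $\pi\leq2$ and $N_c\lp N$. With high probability the rule defining $\tilde f_2$ gives
\[
\Delta_j\lp\Phi(\de N^\nu,2\theta)+\Phi(\de N^\nu,2d)+\Phi(\ep\de N^{s'/\chi},\theta).
\]
\end{proposition}

\begin{proof}
By hypothesis $N^{-1}\lp\de^2N^{2\nu}$. Let $a=\|K\|_{HS}/N\asymp N^{-\nu}$. Lemma \ref{gauss}(iii), in dimension $O(N^3)$, gives $|\hat a-a|\lesssim\de'\sqrt{L_j}$. If $tL_j>1$, then $a\lp\de$ or $N\lp1$. In both cases $1\lp\de N^\nu$, and the bound holds for $\tilde\beta=0$.

Suppose that $tL_j\leq1$, and condition on $Y_0$. Then $\de'\leq\hat aL_j^{-3/2}$, so $\hat a\asymp N^{-\nu}$ and $t\lp\de^2N^{2\nu}$. The matrix $\Sigma=K\T K/(L_j\hat a^2)$ satisfies $(c/L_j)I\preceq\Sigma\preceq I$.

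\emph{The approximate inverse.} We have
\[
Y_{2i-1}\T Y_{2i}-K\T K=\de'B_{2i-1}\T Y_{2i}+\de'K\T B_{2i},
\]
and $U_{i-1}$ is independent of $(B_{2i-1},B_{2i})$. Apply Lemma \ref{gauss}(iv) conditionally to each of the two terms. With high probability, for all $i$,
\[
\|U_{i-1}(\hat\Sigma_i-\Sigma)\|_\star\leq CL_jN^{-1/2}\sigma\big(1+\sigma\sqrt{NL_j}\big)\|U_{i-1}\|\leq t\|U_{i-1}\| .
\]
By induction, $U_{i-1}(I-\Sigma)$ is feasible in \eqref{iter} and $\|U_i\|\leq(1-c/L_j)^i$. In particular $\|U_T\|\leq1/N\leq t$ and $\|H\|\leq T$. Moreover $E_i=U_i-U_{i-1}(I-\Sigma)$ satisfies $\|E_i\|_\star\leq2t$. Summing over $i$ we obtain
\[
D:=H\Sigma-I=\sum_{i=1}^TE_i-U_T,\qquad \|D\|_\star\leq3Tt,\qquad\|D\|\leq2T .
\]

\emph{The noise.} We have $\hat\beta=\beta+D\beta+\xi$, where
\[
\xi=\frac{H(\ep K\T W+\de'B_{2T+1}\T y)}{L_j\hat a^2}.
\]
Put $S_0=t|\beta|_2+\ep\sqrt{Nt}/\hat a$. Lemma \ref{gauss}(ii) and the bound $|y|_2\lesssim\hat a|\beta|_2+\ep N\sqrt{L_j}$ give
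\[
|\xi|_\infty\lesssim T\big(\sigma N^{-1/2}|\beta|_2+(1+\sigma\sqrt N)\,\ep/\hat a\big)\lesssim TS_0 .
\]
Lemma \ref{gauss}(iii) gives $t\,\big|\nn(y)-|K\beta|_2\big|\lesssim t\ep\sqrt{NL_j}\leq\ep\sqrt{Nt}$, so that $S\asymp L_j^5S_0$. Applying Lemma \ref{star}(ii) to $D\beta$, we can therefore write
\[
\hat\beta=\beta+u+w,\qquad |u|_\infty\leq CL_j^4S_0\leq S/2,\qquad |w|_2\lp|\beta|_2\wedge t^dR .
\]

\emph{Thresholding.} Let $\bar w$ retain the entries of $w$ whose modulus exceeds $S/2$. Soft thresholding is $1$-Lipschitz, so \eqref{soft} yields
\[
|\tilde\beta-\beta|_p\lesssim R\,(1\wedge S/R)^\theta+|\bar w|_p .
\]
If $p\geq2$, then $|\bar w|_p\lp t^dR$. If $p<2$, we use $S\gtrsim t|\beta|_2$, $d\pi=2-\pi$ and $|\beta|_2\leq R$ to get
\[
|\bar w|_p^p\lesssim|w|_2^2S^{p-2}\lp(t^dR)^\pi|\beta|_2^{2-\pi}(t|\beta|_2)^{p-2}\leq(t^\theta R)^p .
\]
Finally $S/R\lp\de^2N^{2\nu}+\ep\de N^{2\nu+1/2}/R$, and $N^{2\nu+1/2}/R\asymp N^{s'/\chi}$.
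\end{proof}

\begin{proposition}\label{pC}
Let $K\in\cK$, $\pi<2$ and $N_c\lp N$. Put $\theta'=1\wedge\frac{\theta}{1-\pi/2}$. With high probability the rule defining $\tilde f_3$ gives
\[
\Delta_j\lp\Phi(\de N^{\nu+\alpha_+},\theta')+\Phi(\ep\de N^{s'/\chi},\theta).
\]
\end{proposition}

\begin{proof}
We have $\Lambda\lp\de N^{\nu+1/2}$. Hence $\omega\lp\de N^{\nu+\alpha_+}$ and $Q\ep\Lambda/R\lp\ep\de N^{s'/\chi}$. The case $\omega>1$ is therefore trivial, and we assume $\omega\leq1$. In this proof put $t=\Lambda^2/N$, so that $tN^{\pi-1}=\omega^2$.

\emph{Damping.} Let $\bar K=QK$, so that $\|\bar K^{-1}\|\leq1$. By Lemma \ref{gauss}(i), $\|\sigma B_i\|\leq\Lambda-1$. Since $\|G\|\leq1$ and $\|GY_0\|\leq\Lambda$, we get $\|G\bar K\|\leq2\Lambda$ and $\|GY_i\|\leq3\Lambda$. Since $\|\bar K^{-1}Y_0\|\leq\Lambda$, we also get
\[
\|(G\bar K)^{-1}\|^2\leq\Lambda^{-2}\|\bar K^{-1}Y_0\|^2+\|\bar K^{-1}\|^2\leq2 .
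\]
Let $\Sigma$ be equal to $\bar K\T G^2\bar K$ on $V_j$ and to the identity on $V_j^\perp$. Its spectrum lies in $[1/2,4\Lambda^2]$. As in the previous proof, Lemma \ref{gauss}(iv) gives $\|\hat\Sigma-\Sigma\|_\star\lp\sigma\Lambda/\sqrt N\leq t$. By Lemma \ref{star}(i),
\begin{equation}\label{unif}
|x\T(\hat\Sigma-\Sigma)u|+|u\T(\hat\Sigma-\Sigma)u|\lp\omega\qquad\text{for all }x\in\mathcal X,\ u\in\mathcal U .
\end{equation}

\emph{The bias.} Fix $v\in\mathcal V_k$, and let $u$ minimize $\frac12u\T\Sigma u-v\T u+\lambda|u|_1$ over $\mathbb R^n$, with $\lambda=\omega N^{1-\pi}$. The optimality conditions give
\[
|\Sigma u-v|_\infty\leq\lambda,\qquad u\T\Sigma u+\lambda|u|_1=v\T u\leq|u|_2 .
\]
So $u\in\mathcal U$, and the criterion \eqref{crit} with $\Sigma$ in place of $\hat\Sigma$ is at most $3$ at $u$. Using \eqref{unif} twice, we deduce
\[
\sup_{x\in\mathcal X}|x\T(\Sigma u_v-v)|\lp\omega,\qquad u_v\T\Sigma u_v\lp1 .
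\]
The second bound implies $|\Sigma u_v-v|_2\lp\Lambda$. Write $\beta/R=x+x'$, where $x$ retains the entries of modulus larger than $1/N$. Then $x\in\mathcal X$ and $|x'|_2\leq N^{\pi/2-1}=\omega/\Lambda$. Hence $|\beta\T(\Sigma u_v-v)|\lp\omega R$.

\emph{The noise.} We have
\[
QY_1\T G^2y-\Sigma\beta=\sigma B_1\T G^2\bar K\beta+Q\ep Y_1\T G^2W .
\]
By Lemma \ref{gauss}(ii) the first vector has sup norm $\lp tR$. Its product with $u_v$ is thus $\lp tR|u_v|_1\leq2\omega R$. Given the $Y_i$, the product of the second vector with $u_v$ is centred Gaussian with standard deviation at most $6Q\ep\Lambda$. The set $\mathcal V_k$ has at most $(2n)^k$ elements. So with high probability these products are at most $6Q\ep\Lambda\sqrt{kL_j}$ in modulus, for all $k$ and $v$.

\emph{Conclusion.} The criterion \eqref{fit} is thus $\lp1$ at $\beta$, and hence at $\tilde\beta$. Let $h=\tilde\beta-\beta$, and choose $v\in\mathcal V_k$ carrying the signs of the $k$ largest entries of $h$. We find that the $k$-th largest modulus in $h$ is $\lp\omega Rk^{-1/2}+Q\ep\Lambda$. So $h=h'+h''$ with $|h'|_2\lp\omega R$ and $|h''|_\infty\lp Q\ep\Lambda$, where both parts have $\ell^\pi$ norm at most $2R$. H\"older's inequality gives $|h|_p\lp R\omega^{\theta'}+R(1\wedge Q\ep\Lambda/R)^\theta$.
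\end{proof}

\subsection{Proof of the upper bounds}

By \eqref{needlet},
\[
\|\tilde f-f\|_p\lesssim\ep|W^0|+\sum_{j\leq L^2}\Delta_j+2^{-s'L^2}.
\]
All the announced rates are at least $\zeta$, so terms of order $\zeta$ may be ignored. Clipping ensures that $\Delta_j\lesssim N/\zeta$ always. The exceptional events therefore contribute at most $C\sum_j2^j\zeta^{-1}e^{-c_0L_j/q}\lesssim\zeta$ to the risk, if $\kappa$ is large. Outside them $\Delta_j\lp N^{-s'}$, so the levels $j>CL$ are negligible for large $C$. There remain $O(L)$ levels, on which $L_j\asymp L$.

We first record that
\begin{equation}\label{convex}
N_c^{-s'-\theta}\leq\de^{\gamma(0)}\qquad\text{if }\pi\leq2 .
\end{equation}
Indeed, $\gamma(0)(\nu-\frac12+\frac2\pi)\leq s$ and $\gamma(0)(\nu-\frac12)\leq s'$. Averaging these inequalities with weights $\pi/2$ and $1-\pi/2$ gives $\gamma(0)(\nu+\frac12)\leq s'+\theta$.

\emph{Invertible levels.} Put $\xi_j=|\beta_j|_\pi/R$, so that $\|(\xi_j)\|_{\ell^r}\leq1$. By Proposition \ref{pA} and \eqref{soft}, $\Delta_j\lesssim\Psi(S_\ep)+\Psi(S_\de)$, where
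\[
\Psi(S)=\min\big\{NS,\ \ \xi_j^{1-\theta}N^{-s'}(S/R)^\theta,\ \ N^{-s'}\big\}.
\]
Let $\bar\ep=\ep\sqrt L$, $N_1=\bar\ep^{-1/(s+\nu+1)}$ and $N_2=\bar\ep^{-1/(s-2/\pi+\nu+1)}$. Bound $\Psi(S_\ep)$ by its first entry for $N\leq N_1$, by its second for $N_1<N\leq N_2$, and by its third for $N>N_2$. The three sums are bounded by geometric sums, each $\lesssim N_1^{-s}+N_2^{-s'}\lesssim\bar\ep^\mu$, unless the middle one has ratio $1$. That happens exactly when $s=(\nu+1)(p/\pi-1)$. There is then an extra factor $\sum_{j\leq CL}\xi_j^{\pi/p}\lesssim L^\iota$.

Let $N_d=\de^{-1/(\nu+1/2+d)}\leq N_c$. For $N\leq N_d$, the first entry gives $\Psi(S_\de)\lp\de\vee N_d^{-s}$. For $N_d\leq N\lesssim N_c$ we use the second entry, which is bounded by a power of $N$. Evaluating that power at the two endpoints gives
\[
\Psi(S_\de)\lp N_d^{-s}\vee N_c^{-s'-\theta(1\wedge2/\pi)} .
\]
Thus $\Psi(S_\de)\lp\de^{\gamma(1/2)}$ in all cases, and $\Psi(S_\de)\lp\de^{\gamma(0)}$ if $\pi\leq2$, by \eqref{convex}.

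\emph{Non-invertible levels.} Here $N_c\lp N$. For $\tilde f_1$ we have $\Delta_j\lesssim N^{-s'}\lp\de^{\gamma(1/2)}$. This proves Theorem \ref{th1}. It also proves the other upper bounds for $\pi\geq2$, since then $\gamma_*=\gamma(\alpha_+)=\gamma(1/2)$.

Now let $\pi\leq2$. At the cost of a logarithmic factor, it suffices to bound the terms in Propositions \ref{pB} and \ref{pC} for $N\geq N_c$. On any interval $[N_0,\infty)$, the function $N\mapsto\Phi(xN^a,\cdot)$ is at most the larger of its value at $N_0$ and $x^{s'/a}$. The latter is its value where $xN^a=1$, and is omitted if $a=0$. We apply this to each term.
\begin{itemize}
\item The first two terms in Proposition \ref{pB} equal $N_c^{-s'-\theta}$ and $N_c^{-s'-d}$ at $N_c$, and $x^{s'/a}=\de^{s'/\nu}$. By \eqref{convex} both are at most $\de^{\gamma_*}$.
\item The first term in Proposition \ref{pC} equals $N_c^{-s'-\theta}$ at $N_c$ if $\theta'<1$. If $\theta'=1$ we take $N_0=1$, where it equals $\de$. In both cases it is at most $\de^{\gamma(\alpha_+)}$.
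\item For the mixed term, $x^{s'/a}=(\ep\de)^\chi$. Its value at $N_c$ is that of $\Phi(\ep N^{s-2/\pi+\nu+1},\theta)$. If $\ep N_c^{s+\nu+1}\leq1$, this value is at most $N_c^{-s}\leq\de^{\gamma(0)}$. Otherwise it is at most $\ep^\mu$, by the same principle with $N_0=\ep^{-1/(s+\nu+1)}$.
\end{itemize}
This completes the proof of the upper bounds.\qed

\subsection{Proof of the lower bounds}

We may take $q=1$, and $p$ is again arbitrary. We treat the terms of the rates one by one. The largest term is at least $\zeta$, so only terms of at least that size need be considered. For these, the dyadic integers $N=2^j$ chosen below satisfy $\log N\asymp L$.

\subsubsection*{Building blocks}

Put $k_l=l^{-\nu}/\sqrt{Q_1Q_2}$ and $\rho=1-\sqrt{Q_1/Q_2}$. A block is admissible for $\cG$ if its singular values lie in $[(1-\rho)k_l,(1+\rho)k_l]$. In this part $I$ is the identity of $\mathbb H_l$, and unspecified blocks are equal to $k_lI$.

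Let $l$ range over the odd integers of $I_j$, and put $w_l=b(l/N)\sqrt{2l+1}/N$. Then $w_l^2\lesssim1/N$ and $\sum_lw_l^2\asymp1$. For a family $u=(u_l)$ with $u_l\in\mathbb H_l$, write $[u]=\sum_lw_lu_l$.

Fix two orthogonal points $x,x'\in\Sph$, and let $z_l=P_l(\cdot,x)/\sqrt{2l+1}$ and $z'_l=P_l(\cdot,x')/\sqrt{2l+1}$. These unit vectors are orthogonal, because Legendre polynomials of odd degree vanish at $0$. Since $[z]=(M_j(\cdot,x)-M_j(\cdot,-x))/(2N)$, \eqref{needlet} gives
\begin{equation}\label{spike}
\|[z]\|_p=\|[z']\|_p\lesssim N^{1-2/p},\qquad 1\leq p\leq\infty .
\end{equation}

Let $1\leq m\lesssim L$ and $n_0=\lfloor N/(4m)\rfloor$. In $\mathbb H_l\cap\{z_l,z'_l\}^\perp$ choose $m+1$ orthogonal subspaces of dimension $n_0$, each with an orthonormal basis. For $0\leq i\leq m$, let $v_{i,l}$ be a random unit vector in the $i$-th subspace, whose coordinates are $\pm n_0^{-1/2}$ with independent uniform signs.

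For fixed $c_i\in[-1,1]$, each value of the polynomial $\sum_ic_i[v_i]$ is subgaussian with variance factor at most $\sum_lw_l^2(2l+1)/n_0\lesssim m$. By Bernstein's inequality for polynomials, its sup norm is controlled by its values on a net of $O(N^2)$ points. Hence
\begin{equation}\label{flat}
\Big\|\sum_ic_i[v_i]\Big\|_\infty\lesssim\sqrt{mL}\quad\text{with probability at least }7/8 .
\end{equation}

\subsubsection*{The terms $\ep^\mu$, $\de$ and $\de^{s/(\nu+1/2+d)}$}

The two functions $\pm cN^{-(s+1-2/\pi)}[z]$ lie in the Besov ball. Their $L^p$ distance is $\gtrsim N^{-s'}$, by \eqref{spike} and duality. The Kullback divergence between the corresponding laws is bounded when $N\asymp\ep^{-1/(s-2/\pi+\nu+1)}$. This gives the second term in \eqref{mu}.

For the term $\de$, take a fixed small $f\in\mathbb H_1$ and a rotation $O$ of angle $\de$ in a plane containing $f$. The pairs $(f,K^1=k_1I)$ and $(O^{-1}f,K^1=k_1O)$ have the same $Kf$. Their divergence is bounded and their distance is $\gtrsim\de$.

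For the other two terms we use Fano's lemma. Take $m=1$. By Hoeffding's inequality, for each fixed value $u$ of $v_1$, the event $\langle[u],[v_1]\rangle>\frac12\sum_lw_l^2$ has probability at most $e^{-cN^2}$. A greedy selection then gives $e^{c'N^2}$ values $u$ with $\|[u]\|_\infty\lesssim\sqrt L$ and with mutual $L^2$ distances $\gtrsim1$. Their mutual $L^1$ distances are therefore $\gtrsim L^{-1/2}$. Put $A=cN^{-s}/\sqrt L$.

With the default operator, the functions $A[u]$ have mutual divergences $\lesssim N^{-2s-2\nu}/\ep^2$. For $N\asymp C\ep^{-1/(s+\nu+1)}$ with $C$ large, Fano's lemma gives the lower bound $cN^{-s}/L$.

Next let $\vartheta\in(0,\arcsin1]$ satisfy $\sin\vartheta=N^{-d}$, and put
\[
f_u=AN^d\big(\cos\vartheta\,[z]+\sin\vartheta\,[u]\big),\qquad K^l_u=k_lO_{u,l}.
\]
Here $O_{u,l}$ is the rotation in the plane of $z_l$ and $u_l$ that maps $\cos\vartheta\,z_l+\sin\vartheta\,u_l$ to $z_l$. The functions $f_u$ lie in the Besov ball by \eqref{spike}; note that $\cos\vartheta=0$ if $\pi\geq2$. The function $K_uf_u$ does not depend on $u$, so the divergences are $\lesssim N^{1-2\nu-2d}/\de^2$. For $N\asymp CN_d$, Fano's lemma again gives $cN^{-s}/L$.

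\subsubsection*{Hiding a sign}

For the remaining terms we hide a uniform random sign $\varsigma$ behind the vectors $v_{i,l}$. We use the information-percolation bound of Abbe and Boix-Adser\`a \cite{AB}; see also Polyanskiy and Wu \cite{PW}. Its Gaussian case reads as follows.

\begin{theorem}[\cite{AB}]\label{perc}
Let $(X_u)$ be independent uniform signs on the vertices of a finite graph. On each edge $uv$ one observes $\sqrt{a_{uv}}X_uX_v+Z_{uv}$, where the $Z_{uv}$ are independent standard Gaussian variables. Then, for any two vertices, $\E\big[\E(X_uX_v\mid\text{data})^2\big]$ is at most the probability that $u$ and $v$ are connected when each edge $e$ is open independently with probability $\E\tanh^2(a_e+\sqrt{a_e}Z_e)$.
\end{theorem}

The last probability is at most $1\wedge(a_e+a_e^2)\leq2a_e$. We call $a_e$ the weight of the edge. Repeated observations of the same product amount to adding the weights. An observation of a single sign is viewed as an edge to an extra vertex $o$ with sign $+1$. This fits the theorem once all signs are multiplied by a common independent uniform sign.

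We reveal the vectors $v_{0,l}$ to the statistician. For $1\leq i\leq m$, the signs of $v_{i,l}$ form \emph{layer $i$ of block $l$}. In each construction below, in suitable orthonormal bases, the coordinates of the data that depend on the remaining signs form edges of three kinds:
\begin{itemize}
\item edges inside one block, within a layer or between consecutive layers, of weight at most $\lambda/n_0^2$;
\item edges from $o$ to a layer $1$, of weight at most $\lambda/n_0$;
\item edges from $\varsigma$ to a layer $m$, of weight at most $\lambda'/n_0$.
\end{itemize}

\begin{lemma}\label{hide}
Consider a random pair $(f,K)$ with this structure and with $K\in\mathcal C$. Suppose that $f\in B^s_{\pi,r}(M)$ with probability at least $7/8$, and that $\langle f,[z]\rangle=\varsigma A'\|[z]\|_2^2$ for some $A'>0$. If
\begin{equation}\label{cond}
\lambda\leq n_0/12\qquad\text{and}\qquad256\,m\lambda\lambda'(6\lambda/n_0)^{m-1}\leq1,
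\end{equation}
then $\fM(\mathcal C)\gtrsim A'N^{1-2/p}$.
\end{lemma}

\begin{proof}
A self-avoiding path from $o$ to $\varsigma$ stays in one of at most $N$ blocks and has at least $m-1$ inner edges. Each inner step has at most $3n_0$ choices. Since $N/n_0\leq8m$, the expected number of open paths is at most
\[
Nn_0\,\frac{2\lambda}{n_0}\,\frac{2\lambda'}{n_0}\sum_{k\geq m-1}\Big(\frac{6\lambda}{n_0}\Big)^k\leq\frac14 .
\]
By Theorem \ref{perc}, $\E|\E(\varsigma\mid\text{data})|\leq1/2$. So every guess of $\varsigma$ is wrong with probability at least $1/4$.

Apply this to the sign of $\langle\hat f,[z]\rangle$, for any estimator $\hat f$. With probability at least $1/8$, the function $f$ lies in the ball and $|\langle\hat f-f,[z]\rangle|\gtrsim A'$. H\"older's inequality and \eqref{spike} then give $\|\hat f-f\|_p\gtrsim A'N^{1-2/p}$.
\end{proof}

\subsubsection*{The terms $(\ep\de)^\chi$ and $\de^{s'/\nu}$}

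Take $m=1$ and $A=cN^{-(s+1-2/\pi)}$. Let
\[
O_l=I-(z_l-v_{1,l})(z_l-v_{1,l})\T
\]
be the reflection that exchanges $z_l$ and $v_{1,l}$. Noisy observation of $k_lO_l$ gives edges of the first two kinds, with $\lambda\asymp N^{-2\nu}/\de^2$. In particular $\lambda/n_0\asymp(N_c/N)^{2\nu+1}$.

For the mixed term take
\[
K^l=k_lO_l,\qquad f=\varsigma A[z].
\]
Then $K^lf^l=\varsigma Ak_lw_lv_{1,l}$, so $g_\ep$ gives edges of the third kind, with $\lambda'\asymp A^2N^{-2\nu-1}/\ep^2$. Hence $\lambda\lambda'\asymp(\ep\de N^{s'/\chi})^{-2}$. Let $N_*=(\ep\de)^{-\chi/s'}$. If $N_*<N_c$, then \eqref{geom} gives $(\ep\de)^\chi\leq\ep^\mu$, and there is nothing to prove. Otherwise \eqref{cond} holds for $N\asymp CN_*$ with $C$ large, and Lemma \ref{hide} gives $\fM(\cG)\gtrsim N^{-s'}\asymp(\ep\de)^\chi$.

For the term $\de^{s'/\nu}$, where $\nu>0$, take
\[
K^l=k_lO_l\big(I-\rho\varsigma z_l(z'_l)\T\big)=k_l\big(O_l-\rho\varsigma v_{1,l}(z'_l)\T\big),\qquad f=A\big([z']+\rho\varsigma[z]\big).
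\]
Now $K^lf^l=Ak_lw_lz'_l$ carries no information. The edges of the third kind come from $K_\de$, with $\lambda'=\lambda$. Condition \eqref{cond} holds for $N\asymp C\de^{-1/\nu}$, and we get $\fM(\cG)\gtrsim\de^{s'/\nu}$.

At this point we have proved that $\fM(\cK)\geq\fM(\cG)\geq L^{-C}\cR(\gamma(0))$.

\subsubsection*{The term $\de^{(s'+d)/(\nu+1/2)}$ on $\cG$}

We now link $v_0$ to the sign by a long chain. Put
\[
S_l=\sum_{i=0}^{m-1}v_{i+1,l}v_{i,l}\T+\varsigma z_lv_{m,l}\T,\qquad A=\frac cL\,N^{-s-(1-2/\pi)_+},
\]
so that $AN^{1-2/p}=cN^{-s'-d}/L$. Take
\[
K^l=k_l(I-\rho S_l),\qquad f=A\Big(\sum_{i=0}^m\rho^i[v_i]+\rho^{m+1}\varsigma[z]\Big).
\]
Since $\|S_l\|=1$, we have $K\in\cG$. By \eqref{spike} and \eqref{flat}, $f$ lies in the ball with probability at least $7/8$. The sum telescopes to $K^lf^l=Ak_lw_lv_{0,l}$, which has been revealed. So all edges come from $K_\de$, with $\lambda=\lambda'\asymp N^{-2\nu}/\de^2$.

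Choose $m=\lceil\sqrt L\rceil$ and $N\asymp N_ce^{C\sqrt L}$. Then $\lambda/n_0\lesssim me^{-C\sqrt L}$, and \eqref{cond} holds for large $C$. Lemma \ref{hide}, with $A'=A\rho^{m+1}$, gives
\[
\fM(\cG)\geq e^{-C'\sqrt L}N_c^{-s'-d}.
\]
This completes the proof of Theorem \ref{th2}.

\subsubsection*{The term $\de^{s'/(\nu+\alpha_-)}$ on $\cK$}

If $\alpha_-=0$ this term has already been treated, so let $\alpha_-=1/2-d>0$. In $\cK$ we can use large singular values to amplify the last step of the chain. With $S_l$ and $A$ as above, put
\[
D_l=N^d(I-S_l)-(N^d-1)z_lz_l\T,\qquad f=A\Big(\sum_{i=0}^m[v_i]+N^d\varsigma[z]\Big).
\]
Since $d+1-2/\pi=(1-2/\pi)_+$, the function $f$ still lies in the ball with probability at least $7/8$. Also $D_lf^l=AN^dw_lv_{0,l}$.

To bound $D_l^{-1}$, suppose that $D_lh=h'$, and let $h_\perp$ be the part of $h$ orthogonal to $z_l$. The compression of $S_l$ to $z_l^\perp$ is a contraction whose $(m+1)$-th power vanishes. Hence $|h_\perp|_2\leq(m+1)N^{-d}|h'|_2$. Moreover
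\[
\langle h,z_l\rangle=\langle h',z_l\rangle+N^d\varsigma\langle h_\perp,v_{m,l}\rangle .
\]
It follows that $\|D_l^{-1}\|\leq2m+3$. This norm does not depend on the signs, because the possible matrices $D_l$ are orthogonally conjugate.

Take $K^l=k_l\|D_l^{-1}\|D_l$, which defines an operator in $\cK$. Again all edges come from $K_\de$, now with $\lambda=\lambda'\asymp m^2N^{2d-2\nu}/\de^2$. Choose
\[
N\asymp(L^2/\de)^{1/(\nu+\alpha_-)},\qquad m=\lceil3\log_2N\rceil .
\]
Then $\lambda/n_0\lesssim m^3/L^4\lesssim1/L$, so \eqref{cond} holds. Lemma \ref{hide}, with $A'=AN^d$, gives
\[
\fM(\cK)\gtrsim N^{-s'}/L\geq L^{-C}\de^{s'/(\nu+\alpha_-)} .
\]
This completes the proof of Theorem \ref{th3}.\qed

\end{document}
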